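# A planar rising sun lemma and the quasiconvexity of the local Burkholder functional

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Astala, Faraco, Guerra, Koski and Kristensen that the local Burkholder functional $\mathcal B_K$ is closed $W^{1,s}$-quasiconvex for $s>2K/(K+1)$. The proof also covers $s=2K/(K+1)$. It rests on a planar analogue of F. Riesz's rising sun lemma and on two elementary integrals. It uses no quasiconformal theory and no $L^p$ estimates for singular integrals.

## 1. Introduction

### The theorem

For a real $2\times2$ matrix $X$ with operator norm $|X|$, the Burkholder functional is

$$B_p(X)=\Big(\big(\tfrac p2-1\big)|X|^2-\tfrac p2\det X\Big)|X|^{p-2},\qquad p\ge2 .$$

For $K>1$ put

$$p=\frac{2K}{K-1},\qquad q=\frac{2K}{K+1},\qquad Q_K=\{X:|X|^2\le K\det X\}=\{B_p\le0\}.$$

The *local Burkholder functional* $\mathcal B_K$ equals $B_p$ on $Q_K$ and $+\infty$ elsewhere.

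A probability measure $\nu$ on $\mathbb R^{2\times2}$ is a *homogeneous $W^{1,s}$-gradient Young measure* if there are a bounded domain $\Omega$ and a weakly convergent sequence $(f_j)$ in $W^{1,s}(\Omega,\mathbb R^2)$ such that $\Phi(Df_j)\to\int\Phi\,d\nu$ weakly\* in $L^\infty(\Omega)$ for every $\Phi\in C_0(\mathbb R^{2\times2})$.

**Theorem 1.**

**(a)** *Let $p\ge2$, let $\Omega\subset\mathbb R^2$ be a bounded domain, and let $A\in\mathbb R^{2\times2}$. If $f\in A+W^{1,2}_0(\Omega,\mathbb R^2)$ and $B_p(Df)\le0$ a.e., then*

$$B_p(A)\le\frac1{|\Omega|}\int_\Omega B_p(Df).$$

**(b)** *Let $K>1$ and $s\ge 2K/(K+1)$. Then $\mathcal B_K$ is closed $W^{1,s}$-quasiconvex. That is, every homogeneous $W^{1,s}$-gradient Young measure $\nu$ with barycentre $A$ satisfies*

$$\mathcal B_K(A)\le\int\mathcal B_K\,d\nu ,$$

*where the right side is $+\infty$ if $\nu(Q_K)<1$.*

Part (a) is Theorem 1.3 of [1]. Part (b) for $s>2K/(K+1)$ is the main theorem of that paper, Theorem 1.4. At the endpoint exponent, [1] announces without proof that $\nu(Q_K)=1$ implies $A\in Q_K$. The degenerate case $K=1$ is treated at the end of Section 5.

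### Previous proofs

Astala, Iwaniec, Prause and Saksman [3] proved (a) for $A=\mathrm{Id}$, using holomorphic motions and complex interpolation. The proof in [1] starts from that result. It also uses:

- the invertibility of Beltrami operators in the optimal range [4];
- Stoilow factorization and the theory of quasiregular Young measures [5];
- the Kinderlehrer–Pedregal theorem;
- an extremal property of $B_p$ among rank-one convex functions.

In September 2026, Agazzi et al. [2] proved Iwaniec's conjecture on the norm of the Beurling–Ahlfors transform. They showed that the Burkholder–Šverák function $L$ (the function $L_1$ of Section 5) is quasiconvex. Guerra [6] had proved this on symmetric matrices. The proof in [2] writes $L$ as a supremum in terms of the rows of the matrix, and projects the first component of the map in $L^2$ onto the 1-Lipschitz functions. A comparison with cones shows that the projection solves the eikonal equation off the contact set. A comparison with translates gives the sign of the remaining term.

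By integral formulas of Baernstein and Montgomery-Smith [7], it follows that $B_p$ is quasiconvex for smooth test maps, with no sign condition. The maps and measures in Theorem 1 need not be $p$-integrable. One reaches them by adding the higher integrability theorem of [5], which rests on the $L^s$ theory of the Beltrami equation, and then taking a limit in the exponent. This is the simplest earlier route to Theorem 1 that I know.

### What is new

The proof below simplifies both halves of that route.

1. **The key inequality.** We project the whole map onto the set $\{h:|h_z|\le t\}$. Unlike a gradient, $h_z$ obeys no differential constraint, so it can be perturbed pointwise. The cone construction, the differentiability theory of Lipschitz functions and the row representation of $L$ are then unnecessary. The outcome is Lemma 2, from which the quasiconvexity of $L$ follows by expanding a quadratic.

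2. **Rough maps and measures.** We use no higher integrability theorem and solve no Beltrami equation. On $Q_K$, the integrands in the formulas of [7] change sign only once. Their truncated integrals therefore have a sign, which is enough to pass to the limit. This also gives the endpoint exponent.

The idea of taking an $L^2$ projection and comparing it with its translates comes from [2]. Formulas (7) and (12) are those of [7]. The splitting $f_z=h_z-\frac14\Delta u$ in the proof of Lemma 2 is a complex-valued obstacle decomposition, or partial balayage. Such decompositions have been used to prove weak-type $(1,1)$ bounds [8, 9], and I do not claim that the splitting itself is new. No result of [1]–[9] is assumed below.

## 2. Notation and three standard facts

Identify $\mathbb R^2$ with $\mathbb C$ and write $Xz=X_+z+X_-\bar z$. Then $(Df)_+=f_z$ and $(Df)_-=f_{\bar z}$. The signed singular values of $X$ are

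$$\lambda_1=|X_+|+|X_-|=|X|,\qquad \lambda_2=|X_+|-|X_-| .$$

Thus $\det X=\lambda_1\lambda_2$ and $Q_K=\{\lambda_1\le K\lambda_2\}$. For $p>2$ and $K=p/(p-2)$,

$$B_p(X)=-\tfrac{p-2}{2}\,\lambda_1^{p-1}(K\lambda_2-\lambda_1). \tag{1}$$

Let $\mathbb T=\mathbb C/(\mathbb Z+i\mathbb Z)$, let $H^k=W^{k,2}(\mathbb T,\mathbb C)$, and put $\langle v,w\rangle=\operatorname{Re}\int_{\mathbb T}v\bar w$. We use the following facts.

- **(F1)** If $\varphi\in H^1$, then $\|\varphi_z\|_2=\|\varphi_{\bar z}\|_2$. Hence $\int_{\mathbb T}\det(A+D\varphi)=\det A$.
- **(F2)** Each of $\partial_z$ and $\partial_{\bar z}$ maps $H^{k+1}$ onto the functions of mean zero in $H^k$.
- **(F3)** If $v\in H^1$ is constant a.e. on a measurable set, then $Dv=0$ a.e. on that set.

The first two hold because $\partial_z$ and $\partial_{\bar z}$ multiply $e^{2\pi i(mx+ny)}$ by $\pi i(m-in)$ and $\pi i(m+in)$ respectively. The third is [10, Lemma 7.7].

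## 3. The rising sun lemma

**Lemma 2.** *Let $f=Az+\varphi$ with $\varphi\in H^1$, and let $t>0$ satisfy $t\ge|A_+|$. There is a measurable set $E\subset\mathbb T$ such that $|f_z|<t$ a.e. outside $E$ and*

$$\int_E\det Df\ \le\ t^2|E|\ \le\ t\int_E|f_z| . \tag{2}$$

*Proof.* The set

$$C=\{\xi\in H^1:\ |A_++\xi_z|\le t\ \text{a.e.}\}$$

is convex and contains $0$. It is closed in $L^2$, because the gradients of its elements are bounded in $L^2$ by (F1), and the constraint passes to weak limits. Let $\psi$ be the point of $C$ nearest to $\varphi$ in $L^2$, and put

$$h=Az+\psi,\qquad E=\{|h_z|=t\}.$$

Since $C$ is invariant under adding constants, $\psi-\varphi$ has mean zero. By (F2),

$$h-f=\psi-\varphi=u_{\bar z}\qquad\text{for some }u\in H^2 .$$

For $\xi\in C$, integration by parts and the nearest-point property give

$$\langle u,\xi_z-\psi_z\rangle=\langle\varphi-\psi,\xi-\psi\rangle\le0 .$$

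By (F2), this says that

$$\langle u,g\rangle\le\langle u,h_z\rangle\qquad\text{for every measurable $g$ with } |g|\le t \text{ and } \int_{\mathbb T}g=A_+ . \tag{3}$$

We make two choices of $g$.

*Perturbations.* Let $\delta>0$ and $G=\{|h_z|\le t-\delta\}$. Suppose that $\gamma$ has mean zero, vanishes outside $G$, and satisfies $|\gamma|\le\delta$. Taking $g=h_z\pm\gamma$ in (3) gives $\langle u,\gamma\rangle=0$. Hence $u$ is constant a.e. on $G$. By (F3), $h-f=u_{\bar z}=0$ a.e. on $G$. By (F3) again, $Dh=Df$ a.e. on $G$.

Since $\delta$ is arbitrary, $Dh=Df$ a.e. outside $E$. In particular $|f_z|<t$ there. By (F1), the two Jacobians have the same integral over $\mathbb T$, so

$$\int_E\det Df=\int_E\det Dh\le\int_E|h_z|^2=t^2|E| .$$

*Translates.* Taking $g=h_z(\cdot-y)$ in (3) shows that the function $y\mapsto\langle u(\cdot+y),h_z\rangle$ has a maximum at $y=0$. This function is $C^2$ because $u\in H^2$, so its Laplacian at $0$ is nonpositive:

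$$0\ge\langle\Delta u,h_z\rangle=4\langle h_z-f_z,h_z\rangle .$$

Since $h_z=f_z$ a.e. outside $E$, we obtain

$$t^2|E|\le\operatorname{Re}\int_Ef_z\overline{h_z}\le t\int_E|f_z| .\qquad\blacksquare$$

For $t>0$ define

$$N_t(X)=(\lambda_1-t)^+(\lambda_2-t),$$

where $r^+=\max(r,0)$.

**Proposition 3.** *If $f=Az+\varphi$ with $\varphi\in H^1$, then $\int_{\mathbb T}N_t(Df)\le N_t(A)$ for all $t>0$.*

*Proof.* Since $\lambda_2\le\lambda_1$, every matrix $X$ satisfies

$$N_t(X)\le(\lambda_1-t)(\lambda_2-t)=\det X-2t|X_+|+t^2, \tag{4}$$

with equality when $|X|\ge t$. If $|A|\ge t$, integrate (4) over $\mathbb T$, and use (F1) and $\int_{\mathbb T}|f_z|\ge|A_+|$.

If $|A|<t$, take $E$ from Lemma 2. Outside $E$ we have $\lambda_2(Df)\le|f_z|<t$, so $N_t(Df)\le0$. By (4) and (2),

$$\int_{\mathbb T}N_t(Df)\le\int_E\det Df-2t\int_E|f_z|+t^2|E|\le0=N_t(A).\qquad\blacksquare$$

Now let $\Omega$ be a bounded domain and $f\in A+W^{1,2}_0(\Omega)$. After a translation and a dilation, $\Omega$ lies in the unit square. Extend $f-Az$ by zero to the square, and then periodically. Fact (F1) and Proposition 3 give

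$$\frac1{|\Omega|}\int_\Omega\det Df=\det A,\qquad \frac1{|\Omega|}\int_\Omega N_t(Df)\le N_t(A). \tag{5}$$

## 4. Proof of Theorem 1(a)

**Lemma 4.** *Let $K>1$ and $p=2K/(K-1)$. Let $\nu$ be a probability measure on $Q_K$ with finite second moment, and let $A$ be a matrix such that*

$$\int N_t\,d\nu\le N_t(A)\qquad\text{for all }t>0. \tag{6}$$

*Then $B_p(A)\le\int B_p\,d\nu\le0$. In particular $A\in Q_K$.*

*Proof.* For $0<T\le\infty$ put $J_T(X)=\int_0^TN_t(X)\,t^{p-3}\,dt$. Expanding the product gives

$$J_\infty(X)=\frac{\lambda_1^{p-1}\lambda_2}{p-2}-\frac{\lambda_1^{p-1}(\lambda_1+\lambda_2)}{p-1}+\frac{\lambda_1^p}{p}=\frac{\lambda_1^{p-1}(K\lambda_2-\lambda_1)}{p(p-1)} . \tag{7}$$

By (1), $J_\infty$ is a negative constant times $B_p$.

For $X\in Q_K$ we have $J_T(X)\ge0$ for every $T$. Indeed, $N_t(X)\ge0$ for $t\le\lambda_2$ and $N_t(X)\le0$ for $t\ge\lambda_2$. So the claim is clear for $T\le\lambda_2$, and for $T\ge\lambda_2$ we have $J_T(X)\ge J_\infty(X)\ge0$.

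Since $|N_t(X)|\le2|X|^2$ and $p>2$, Fubini's theorem and (6) give $\int J_T\,d\nu\le J_T(A)$ for finite $T$. Let $T\to\infty$. Fatou's lemma gives $\int J_\infty\,d\nu\le J_\infty(A)$, which is the assertion. $\blacksquare$

*Proof of Theorem 1(a).* For $p=2$ we have $B_2=-\det$, and the first part of (5) applies. For $p>2$, apply Lemma 4 to the distribution of $Df$ under normalized Lebesgue measure on $\Omega$. Hypothesis (6) is the second part of (5). $\blacksquare$

## 5. Proof of Theorem 1(b)

We may assume that $\nu(Q_K)=1$. Recall that $q=2K/(K+1)$ lies in $(1,2)$. Since $s\ge q$, a sequence $(f_j)$ generating $\nu$ converges weakly in $W^{1,q}(\Omega)$.

Testing with compactly supported functions $0\le\Phi\le|X|^q$ shows that $\int|X|^q\,d\nu<\infty$. Also, for every measurable $U\subset\Omega$ and every continuous $\Phi$ of at most linear growth,

$$\int_U\Phi(Df_j)\to|U|\int\Phi\,d\nu . \tag{8}$$

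This holds because cutting $\Phi$ off at $|X|=R$ changes both sides by $O(R^{1-q})$, uniformly in $j$.

We now verify the hypotheses of Lemma 4.

**Step 1: Jensen's inequality for a function of linear growth.** With $m=\min(\lambda_1,t)$, put

$$L_t(X)=\det X-N_t(X)=m(\lambda_1+\lambda_2-m).$$

Then $|L_t(X)|\le2m\lambda_1\le 2t|X|$. The function $L_t$ is locally Lipschitz and equals $2t|X_+|-t^2$ for $|X|\ge t$, so it is Lipschitz. By (5) and density, on the unit square $S$ we have

$$L_t(A)\le\int_SL_t(Dv)\qquad\text{for all }v\in A+W^{1,1}_0(S). \tag{9}$$

The usual cutoff argument transfers this to $\nu$. Restrict $(f_j)$ to a square in $\Omega$ and rescale that square to $S$. By (8), the weak limit has gradient $A$. After subtracting a constant, Rellich's theorem gives $f_j\to Az$ in $L^1(S)$.

Take $\chi\in C_c^\infty(S)$ with $0\le\chi\le1$, and let $U=\{\chi=1\}$. Applying (9) to $v=Az+\chi\,(f_j-Az)$ gives

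$$L_t(A)\le\int_UL_t(Df_j)+2t\int_{S\setminus U}\big(|A|+|Df_j|+|\nabla\chi|\,|f_j-Az|\big).$$

Let $j\to\infty$, using (8), and then let $|U|\to1$. We obtain

$$L_t(A)\le\int L_t\,d\nu . \tag{10}$$

The same argument applies to the conjugate maps $\overline{f_j}$. Write $\bar X$ for the map $z\mapsto\overline{Xz}$. Passing from $X$ to $\bar X$ preserves $\lambda_1$ and reverses the sign of $\lambda_2$. Hence

$$\int M_t\,d\nu\le M_t(A),\qquad\text{where}\quad M_t(X)=-L_t(\bar X)=m\big(m-(\lambda_1-\lambda_2)\big). \tag{11}$$

Note that $M_t(X)=\det X$ for $t\ge|X|$.

**Step 2: the determinant.** For $T\ge0$ put $I_T(X)=\int_T^\infty M_t(X)\,t^{q-3}\,dt$. Splitting the integral at $t=\lambda_1$ and using $K=q/(2-q)$ gives

$$I_0(X)=\frac{\lambda_1^q}{q}-\frac{\lambda_1^{q-1}(\lambda_1-\lambda_2)}{q-1}+\frac{\lambda_1^{q-1}\lambda_2}{2-q}=\frac{\lambda_1^{q-1}(K\lambda_2-\lambda_1)}{q(q-1)} . \tag{12}$$

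For $X\in Q_K$ we have $I_T(X)\ge0$ for every $T$. Indeed, $\lambda_2\ge0$, so $M_t(X)\le0$ for $t\le\lambda_1-\lambda_2$ and $M_t(X)\ge0$ for $t\ge\lambda_1-\lambda_2$. So the claim is clear for $T\ge\lambda_1-\lambda_2$, and for smaller $T$ we have $I_T(X)\ge I_0(X)\ge0$.

Let $T>|A|$ and $c_T=\int_T^\infty t^{q-3}\,dt$. Then $I_T(X)=c_T\det X$ whenever $|X|\le T$. Multiply (11) by $t^{q-3}$ and integrate over $(T,\infty)$. Fubini's theorem applies, because $|M_t|\le2m\lambda_1$ implies

$$\int_0^\infty|M_t(X)|\,t^{q-3}\,dt\le C_q|X|^q .$$

The result is

$$c_T\int_{\{|X|\le T\}}\det X\,d\nu\ \le\ \int I_T\,d\nu\ \le\ I_T(A)=c_T\det A .$$

Divide by $c_T$ and let $T\to\infty$. Since $\det\ge0$ on $Q_K$, monotone convergence gives

$$\int\det X\,d\nu\le\det A . \tag{13}$$

**Step 3: conclusion.** Since $|X|^2\le K\det X$ on $Q_K$, inequality (13) shows that $\nu$ has finite second moment. By (13) and (10),

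$$\int N_t\,d\nu=\int\det X\,d\nu-\int L_t\,d\nu\le\det A-L_t(A)=N_t(A).$$

Lemma 4 now gives $A\in Q_K$ and

$$\mathcal B_K(A)=B_p(A)\le\int B_p\,d\nu=\int\mathcal B_K\,d\nu .\qquad\blacksquare$$

**The case $K=1$.** The statement in [1] formally allows $K=1$ and $s>1$, where $p=\infty$. Suppose that $\nu(Q_1)=1$, so that $X_-=0$ for $\nu$-almost every $X$. Choose $K'>1$ with $2K'/(K'+1)\le s$. Since $Q_1\subset Q_{K'}$, inequality (13) applies and reads $\int|X_+|^2\,d\nu\le|A_+|^2$. Thus $\nu$ is the point mass at $A$, and Jensen's inequality holds however the functional is defined on $Q_1$.

**Remark.** Section 3 makes no assumption on the distortion of $f$. By (F1), Proposition 3 with $t=1$ is the quasiconvexity of $L$, which is Theorem 1 of [2]. So Section 3 also shortens the main step in the proof of Iwaniec's conjecture.
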